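\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\qed}{\hfill \fbox{}\medskip}
\newcommand{\proof}{\medskip\noindent{\bf Proof.}\quad }
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{General solution of the periodic ILW equation\\ with discrete Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the Cauchy problem for the periodic intermediate long wave (ILW)
equation with discrete Laplacian, and for its hierarchy, with arbitrary complex
data in the Wiener algebra. The tau function is a Fredholm determinant built
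directly from the datum. It is entire in time, of order at most two, and its
zeros give the exact lifespan. In the real form of the equation, a nonzero
solution is global if and only if its datum vanishes nowhere. We also find a
B\"acklund transformation and settle the conjectures of Shiraishi and Tutiya on
the integrals of motion, two of which require a qualification.
\end{abstract}

\section{Introduction}

This paper is about the initial value problem for an integro-differential
equation with a doubly periodic kernel, introduced by Shiraishi and Tutiya
\cite{ST}. The equation contains the periodic ILW and Benjamin-Ono equations as
limits, and it is the classical counterpart of an elliptic deformation of the
Macdonald operators.

Fix $\gamma,\delta\in{\bf C}$ with $0<{\rm Im}\,\gamma<{\rm Im}\,\delta$, and put
$p=e^{2\pi i\delta}$, $q=e^{2\pi i\gamma}$, $b=p/q$ and $e_n=e^{2\pi inx}$.
For a function $\eta(x,t)$ of period $1$ in $x$, the problem is
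\begin{equation}\label{ILW}
\partial_t\eta=\eta\cdot\sT\eta,\qquad \eta(x,0)=\eta^\circ(x).
\end{equation}
The kernel of the singular integral operator $\sT$ is a second difference of the
Weierstrass $\zeta$-function. We take as the definition of $\sT$ its action on
Fourier modes \cite[Lemma 2.1]{ST}:
\[
\sT e_n=\sT_ne_n,\qquad \sT_n=\frac{(1-q^n)(1-b^n)}{1-p^n}\quad(n\ne0),\qquad \sT_0=0 .
\]

Several families of special solutions are known. Soliton solutions and an
elliptic solution were given in \cite{ST}. Zabrodin and Zotov \cite{ZZ} found
solutions of the difference form of the equation whose poles move as
Ruijsenaars-Schneider particles. The degenerate case $p=0$ was studied in
\cite{TS,ST2}, and in \cite{TS} the general solution was obtained in the further
limit $q\to0$. In that limit (\ref{ILW}) becomes, after a rotation of time, the
Constantin-Lax-Majda equation \cite{CLM}, which splits into two Riccati
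equations. To our knowledge the Cauchy problem has not been solved in the doubly
periodic case.
\bigskip

Our main result (Theorem \ref{main}) is that, for all $\gamma,\delta$ and every
complex $\eta^\circ$ with an absolutely convergent Fourier series,
\[
\eta(x,t)=\eta^\circ(x)\,
\frac{\tau(x+\gamma,t)\,\tau(x+\delta-\gamma,t)}{\tau(x,t)\,\tau(x+\delta,t)},
\qquad \tau(x,t)=\det(1+{\cal K}_x)_{L^2[0,t]} .
\]
The kernel ${\cal K}_x$ is obtained from $\eta^\circ$ by an explicit recursion,
and no inverse spectral problem has to be solved. The function $\tau$ is entire
in $t$, so every solution is meromorphic in time. The solution ceases to exist
exactly when a zero of $\tau$ reaches the strip
$0\le{\rm Im}\,x\le{\rm Im}\,\delta$. For the real form of the equation we decide
completely whether this happens (Theorem \ref{real}).

The same construction answers the questions of \cite{ST} about a B\"acklund
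transformation and about the integrals of motion. The theta function integrals
$I_n$ of that paper are tied to the Lax operator by a single equation
(Theorem \ref{curve}). They are always conserved. They are polynomials in the
Lax integrals, as conjectured, when $\gamma$ is not a torsion point, but this
fails for $\delta=2\gamma$. For such non-torsion $\gamma$, the conjecture on the
densities $H_m$ is true for each $m$ separately. In general it is false if one
change of times is required to serve for all $m$.

Let us indicate the origin of the tools. The determinant and the material of
Lemma \ref{sato} belong to the theory of Sato \cite{Sa} and Segal and Wilson
\cite{SW}. Our two-point kernel is a version of the Cauchy-Baker-Akhiezer kernel
of Grinevich and Orlov \cite{GO}. What is new here is that this kernel can be
constructed on the whole strip from an arbitrary, non-analytic, function on its
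boundary. The use of the Frobenius determinant follows Ruijsenaars \cite{R}. The
blow-up argument extends that of \cite{CLM}, with Cotlar's identity for the
Hilbert transform replaced by an inequality.

For comparison, an explicit solution formula for the ordinary Benjamin-Ono
equation was found by G\'erard \cite{G}. For the ordinary ILW equation, see
\cite{GL,HKV} for well-posedness and a priori bounds, \cite{PW} for direct
scattering on the line, and \cite{BR} for the triangular relation between the Lax
and Hamiltonian flows. We do not study these limits here.
\bigskip

The plan is the following. Section 2 constructs the wave functions and the
two-point kernel. Section 3 contains the solution formula and the B\"acklund
transformation. Section 4 treats real solutions. In Section 5 we compare our
flows with the Lax and Poisson descriptions of \cite{ST}. Two classical theta
function identities are recalled in Appendix A.

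\section{Differential-difference form}
\subsection{shift operators}

Write $f=\sum_nf[n]e_n$ and $\av f=f[0]$. For $0<|c|\le1$, let $\cA_c$ be the
Banach algebra with norm $\sum_n|f[n]|\max(1,|c|^n)$. Then $\cA=\cA_1$ is the
Wiener algebra, which contains all periodic $C^1$ functions. The elements of
$\cB=\cA_p$ are continuous on the closed strip
\[
D=\{x\;|\;0\le{\rm Im}\,x\le{\rm Im}\,\delta\}
\]
and holomorphic inside. By the Wiener-Gelfand theorem, $f\in\cB$ is invertible if
and only if it has no zero in $D$.

Let $S$, $U$ and $T=SU$ be the shifts of $x$ by $\gamma$, $\delta-\gamma$ and
$\delta$. They multiply $e_n$ by $q^n$, $b^n$ and $p^n$. The maps
\[
\cB\stackrel{S}{\longrightarrow}\cA_b\stackrel{U}{\longrightarrow}\cA,\qquad
\cB\stackrel{U}{\longrightarrow}\cA_q\stackrel{S}{\longrightarrow}\cA
\]
are bounded algebra homomorphisms which preserve the mean. In a product, a shift
acts only on the symbol next to it. For $f\in\cB$ and a constant $c$ we have
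\begin{equation}\label{Tff}
\sT\bigl(c+(1-T)f\bigr)=(1-S)(1-U)f .
\end{equation}
The sequence $\sT_n$ is odd and bounded. Hence (\ref{ILW}) is a quadratic
ordinary differential equation in $\cA$. It has a unique local solution, which is
holomorphic in $t$.

\subsection{wave functions}

\begin{lem}\label{wave}
Let $\eta\in\cA$. For $|u|\,\|\eta\|$ small there are
\[
\psi(u)=\sum_{k\ge0}w_ku^k\in\cB,\quad \psi^*(u)=\sum_{k\ge0}w_k^*u^k\in\cB,\quad
z(u)=\sum_{k\ge0}\kappa_ku^k\in{\bf C},
\]
which are holomorphic functions of $u\eta\in\cA$, are equal to $1$ at $u=0$, and
satisfy
\begin{equation}\label{W}
T\psi+u\eta\,U\psi=z\psi,\qquad \psi^*+u\eta\,S\psi^*=z\,T\psi^*,
\end{equation}
together with $\av\psi=\av{\psi\,S\psi^*}=1$. They are unique as formal series in
$u$.
\end{lem}

\proof For $n\ne0$ we have $|1-p^n|\ge(1-|p|)\max(1,|p|^n)$. So
$(f,c)\mapsto(1-T)f+c$ is an isomorphism from
$\{f\in\cB\,|\,\av f=0\}\times{\bf C}$ onto $\cA$. By the implicit function
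theorem, each equation in (\ref{W}) has a solution of mean $1$, with eigenvalues
$z$ and $z^*$ respectively. Put
\begin{align*}
\Phi&=\eta\,U\psi(u)\,S\psi^*(v),\\
X&=\av{\psi(u)\,S\psi^*(v)}=\av{U\psi(u)\,T\psi^*(v)},\\
Y&=\av{U\psi(u)\,\psi^*(v)}=\av{T\psi(u)\,S\psi^*(v)} .
\end{align*}
Multiply the first equation by $S\psi^*(v)$, multiply the second (written at $v$)
by $U\psi(u)$, and take means. This gives
\begin{equation}\label{pair}
u\av\Phi=z(u)X-Y,\qquad v\av\Phi=z^*(v)X-Y .
\end{equation}
Since $X$ is close to $1$, setting $v=u$ shows that $z^*=z$. Now divide
$\psi^*(u)$ by $X(u,u)$. Uniqueness follows order by order from the same
isomorphism. \qed

\begin{rem}
Explicitly, for $k\ge1$ we have $\av{w_k}=0$ and
\begin{equation}\label{rec}
\kappa_k=\av{\eta\,Uw_{k-1}},\qquad
(1-T)w_k=\eta\,Uw_{k-1}-\sum_{j=1}^k\kappa_jw_{k-j},
\end{equation}
and there is a similar recursion for $w_k^*$. The relation (\ref{rec}) is the one
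in \cite[Section 3.3]{ST}. The means of the $w_k$ are left free there, which
amounts to multiplying $\psi$ by a scalar series and does not change $z$. Thus
$\kappa_k$ is a homogeneous polynomial of degree $k$ in $\eta$, and the nonzero
modes of $w_k$ are determined by $\eta$ and $\av{w_1},\dots,\av{w_{k-1}}$. These
are the first two conjectures of that section.
\end{rem}

Define polynomial maps $G_m:\cA\to\cA$ by
\begin{equation}\label{G}
\sum_{m\ge1}G_mu^m=\frac{u\eta\,U\psi(u)\,S\psi^*(u)}{z(u)},
\end{equation}
and consider the hierarchy
\begin{equation}\label{hier}
\partial_m\eta=\eta\cdot\sT G_m,\qquad \partial_m=\partial/\partial t_m .
\end{equation}
Since $G_1=\eta$, its first member is (\ref{ILW}). We check in Section
\ref{laxflows} that it is the hierarchy of \cite{ST}.

\subsection{two-point kernel}

In this subsection $\psi$ stands for $\psi(u)$ and $\psi^*$ for $\psi^*(v)$,
unless the argument is shown.

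\begin{dfn}\label{adm}
Let $z(u)=1+\kappa_1u+\cdots$ be a scalar series, and let
$M=\sum_{m,n\ge0}M_{mn}u^mv^n$ be a formal series with coefficients in $\cB$. Put
\[
K=1+(v-u)M,\qquad \psi=K(u,0),\qquad \psi^*=K(0,v).
\]
We call $M$ admissible for $z$ if
\begin{align}
v\,SK-uK&=(v-u)\,\psi\,S\psi^*,\label{A}\\
v\,z(u)K-u\,z(v)\,UK&=(v-u)\,U\psi\,\psi^* .\label{B}
\end{align}
The coefficients $M_{mn}$ may be formal series in further parameters.
\end{dfn}

Let $F$ and $F'$ be the left side minus the right side in (\ref{A}) and (\ref{B})
respectively, and let $Z=z(v)\,TK-z(u)K$. For any $M$, direct substitution gives
\begin{equation}\label{FF}
\begin{aligned}
z(v)\,UF-F'&=vZ-(v-u)\,U\psi\cdot\bigl(z(v)\,T\psi^*-\psi^*\bigr),\\
z(u)F-SF'&=uZ-(v-u)\,S\psi^*\cdot\bigl(z(u)\psi-T\psi\bigr).
\end{aligned}
\end{equation}

\begin{prop}\label{kernel}
Let $\eta\in\cA$, and let $\psi,\psi^*,z$ be as in Lemma \ref{wave}. Set
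\begin{equation}\label{K}
K=\av{\psi\,S\psi^*}+(v-u)\sum_{n\ne0}
\frac{(\eta\,U\psi\,S\psi^*)[n]}{z(v)p^n-z(u)}\,e_n,\qquad M=\frac{K-1}{v-u}.
\end{equation}
Then $K(u,0)=\psi$, $K(0,v)=\psi^*$, and $M$ is admissible for $z$. There is a
constant $C_0=C_0(p,q)$ such that
\begin{equation}\label{Mbound}
\|M_{mn}\|_\cB\le R^{m+n+1},\qquad R=C_0\|\eta\|_\cA .
\end{equation}
\end{prop}

\proof For small $u,v$ the denominators in (\ref{K}) are bounded below by a
constant times $\max(1,|p|^n)$. So $K$ is holomorphic with values in $\cB$. Since
$K(u,u)=1$, the same is true of $M$. For $\|\eta\|\le1$ both are uniformly
bounded on a fixed polydisc. As $M_{mn}$ is homogeneous of degree $m+n+1$ in
$\eta$, Cauchy's estimate gives (\ref{Mbound}).

Next we have
\begin{equation}\label{C}
z(v)\,TK-z(u)K=(v-u)\,\eta\,U\psi\,S\psi^* .
\end{equation}
This holds for the nonzero modes by definition, and for the mean by
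(\ref{pair}). A solution $K$ of (\ref{C}) is determined by its mean. By
(\ref{W}), $\psi$ is a solution at $v=0$ and $\psi^*$ is a solution at $u=0$, and
they have the right means. Hence $K(u,0)=\psi$ and $K(0,v)=\psi^*$.

By (\ref{W}) and (\ref{C}), the right sides of (\ref{FF}) vanish. Therefore
$F'=z(v)\,UF$ and $(z(u)-z(v)p^n)F[n]=0$, so that $F[n]=0$ for $n\ne0$. Finally
$\av F=(v-u)(\av K-\av{\psi\,S\psi^*})=0$. Thus $F=F'=0$. \qed

Conversely, an admissible series determines a potential. Write
\[
E(u)=\sum_{k\ge1}E_ku^k=-uM(u,u),\qquad\mbox{so that}\quad
E_1=-M_{00}=w_1=-w_1^* .
\]

\begin{lem}\label{converse}
Let $M$ be admissible for $z$, and put $\eta=\kappa_1+(1-T)E_1$. Then (\ref{W})
holds. The series $z$ is the one attached to $\eta$ by Lemma \ref{wave}, and
$\psi(u),\psi^*(u)$ differ from the wave functions of that lemma by scalar
factors $c(u),1/c(u)$. Moreover
\begin{gather}
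\psi(u)\,S\psi^*(v)=1+v\,SM-uM,\label{D0}\\
\psi(u)\,S\psi^*(u)=1+(1-S)E(u),\label{D1}\\
\sum_{m\ge1}G_mu^m=\frac{uz'(u)}{z(u)}+(1-T)E(u).\label{D2}
\end{gather}
\end{lem}

\proof Put $F=F'=0$ in (\ref{FF}) and eliminate $Z$. We obtain
\[
\frac{z(u)\psi-T\psi}{u\,U\psi}=\frac{z(v)\,T\psi^*-\psi^*}{v\,S\psi^*}.
\]
The left side is free of $v$ and the right side is free of $u$. So both are equal
to the value of the left side at $u=0$, which is $\eta$. This proves (\ref{W}),
and then (\ref{FF}) gives (\ref{C}). Dividing (\ref{A}) by $v-u$ gives
(\ref{D0}), hence (\ref{D1}) and $\av{\psi(u)\,S\psi^*(u)}=1$. The uniqueness in
Lemma \ref{wave} now applies to $\psi/c$ and $c\psi^*$ with $c=\av{\psi}$.
Finally, (\ref{D2}) follows on dividing (\ref{C}) by $v-u$ and setting $v=u$.
\qed

\section{Tau function}
\subsection{Sato theory}

Let $\bt=(t_1,t_2,\dots)$ be formal variables, with $t_k$ of weight $k$. Put
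$\xi(\lambda)=\sum_kt_k\lambda^k$ and
\begin{equation}\label{Gamma}
\sum_{m,n\ge0}\Gamma_{nm}(\bt)\,\lambda^n\mu^m
=\frac{e^{\xi(\lambda)-\xi(\mu)}-1}{\lambda-\mu}.
\end{equation}
The polynomial $\Gamma_{nm}$ has weight $m+n+1$. Up to any given weight, $\Gamma$
is therefore a finite matrix. So for any $M$ independent of $\bt$ we can define
\begin{equation}\label{tau}
\tau=\det(1+\Gamma M)=\sum_{k\ge0}\
\sum_{\substack{m_1>\dots>m_k\ge0\\ n_1>\dots>n_k\ge0}}
\det(M_{m_in_j})\det(\Gamma_{n_im_j}).
\end{equation}

Let $\cH=\cA_c((\lambda^{-1}))[[\bt]]$, where $\cA_c$ contains the coefficients
under consideration. Let $P_+$ and $P_-$ be the projections onto the parts
$\cH_+$ and $\cH_-$ with nonnegative and negative powers of $\lambda$. Regard $M$
as the map $\cH_+\to\cH_-$ given by $\lambda^n\mapsto\sum_mM_{mn}\lambda^{-m-1}$,
and put
\[
V(M)=(1-M)\cH_+,\qquad f_n=(1-M)\lambda^n .
\]
An element of $V(M)$ is determined by its image under $P_+$. The next lemma is
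standard \cite{Sa,SW}, and we include the proof to fix the conventions.

\begin{lem}\label{sato}
There is a unique series $M^\bt$ such that $e^{-\xi}V(M)=V(M^\bt)$. If
$\psi,\psi^*$ and $E_k$ are formed from $M^\bt$, then
\begin{equation}\label{logtau}
\partial_k\log\tau=-E_k,\qquad
\partial_1\partial_k\log\tau=[u^{k+1}]\,\psi(u)\psi^*(u),
\end{equation}
where $[u^j]$ denotes the coefficient of $u^j$.
\end{lem}

\proof Apply $-e^{\xi}P_+e^{-\xi}$ to
$\sum_m\mu^m\lambda^{-m-1}=1/(\lambda-\mu)$. The result is (\ref{Gamma}), so
$\Gamma=-e^\xi P_+e^{-\xi}$ as a map $\cH_-\to\cH_+$. Hence
$P_+e^{-\xi}(1-M)=e^{-\xi}(1+\Gamma M)$ on $\cH_+$. This operator is invertible,
which gives the first assertion with
\[
M^\bt=P_-e^{-\xi}M(1+\Gamma M)^{-1}e^{\xi}.
\]
Since $\partial_k\Gamma=e^\xi P_+\lambda^kP_-e^{-\xi}$, we get
\[
\partial_k\log\tau={\rm tr}\,(P_+\lambda^kM^\bt)=\sum_{m+n=k-1}M^\bt_{mn}=-E_k .
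\]
The space $V(M^\bt)$ is stable under $\partial_1+\lambda$. Comparing the images
under $P_+$, we find that its basis satisfies
$(\partial_1+\lambda)f_n=f_{n+1}-M^\bt_{0n}f_0$. This means that
\[
\partial_1M^\bt_{mn}=M^\bt_{m,n+1}-M^\bt_{m+1,n}-M^\bt_{m0}M^\bt_{0n}.
\]
Sum over $m+n=k-1$. The linear terms telescope to $M^\bt_{0k}-M^\bt_{k0}$. As
$\psi(u)=1-uM^\bt(u,0)$ and $\psi^*(u)=1+uM^\bt(0,u)$, the second formula
follows. \qed

\begin{lem}\label{incl}
Put $\kappa(\lambda)=\lambda z(1/\lambda)$. A series $M$ is admissible for $z$ if
and only if
\[
\lambda V(SM)\subset V(M),\qquad \kappa(\lambda)V(M)\subset V(UM).
\]
In particular, if $M$ is admissible for $z$, then so is $M^\bt$.
\end{lem}

\proof Set $u=1/\lambda$ and
\[
f(v)=\sum_{n\ge0}f_nv^n=\frac1{1-v\lambda}-uM(u,v)=\frac{K}{1-v\lambda}.
\]
After multiplication by $\lambda/(1-v\lambda)$, the equations (\ref{A}) and
(\ref{B}) read
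\[
v\lambda\,Sf(v)=f(v)-S\psi^*(v)\,f_0,\qquad
v\kappa(\lambda)f(v)=z(v)\,Uf(v)-\psi^*(v)\,Uf_0 .
\]
For every $M$, the two sides of each equation have the same image under $P_+$.
These images are $(1-v\lambda)^{-1}-S\psi^*(v)$ and
$z(v)(1-v\lambda)^{-1}-\psi^*(v)$ respectively. The coefficients of the right
sides lie in $V(M)$ and in $V(UM)$. So the equations hold exactly when the
coefficients of the left sides lie there too, which is the stated condition.

The inclusions are preserved under multiplication by $e^{-\xi}$. Also
$(SM)^\bt=S(M^\bt)$ and $(UM)^\bt=U(M^\bt)$, since $S$ and $U$ are
homomorphisms. This gives the last assertion. \qed

\begin{prop}\label{formal}
Let $M$ be admissible for $z$. Let $\eta^\circ$ and $\eta^\bt$ be the potentials
of $M$ and $M^\bt$ given by Lemma \ref{converse}. Then $\eta^\bt$ solves all the
equations (\ref{hier}), each $\kappa_k$ is conserved, and
\begin{equation}\label{two}
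\eta^\bt=\kappa_1+\partial_1\log\frac{T\tau}{\tau}
=\eta^\circ\,\frac{S\tau\,U\tau}{\tau\,T\tau}.
\end{equation}
\end{prop}

\proof By Lemma \ref{incl}, Lemma \ref{converse} applies to $M^\bt$ with the same
$z$. So the $\kappa_k$ are conserved, and the first equality in (\ref{two})
follows from (\ref{logtau}). Taking both wave functions at $u$, we obtain from
(\ref{W}) and (\ref{D1})
\[
(T-1)(\psi\psi^*)=u\eta^\bt\,(\psi\,S\psi^*-U\psi\,T\psi^*)
=u\eta^\bt\,(1-U)(1-S)E(u).
\]
Together with (\ref{logtau}) this gives
\[
\partial_k\eta^\bt=(T-1)\partial_1\partial_k\log\tau=\eta^\bt\,(1-S)(1-U)E_k .
\]
By (\ref{Tff}) and (\ref{D2}), this is (\ref{hier}). Since
$E_k=-\partial_k\log\tau$, it also says that
$\eta^\bt\,\tau\,T\tau/(S\tau\,U\tau)$ does not depend on $\bt$. At $\bt=0$ we
have $\tau=1$, and the second equality follows. \qed

\subsection{Fredholm determinant}

\begin{thm}\label{main}
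Let $\eta^\circ\in\cA$ be arbitrary. Define $M$ and $R$ from $\eta^\circ$ by
Proposition \ref{kernel}, and $\tau$ by (\ref{tau}). Fix $N\ge1$ and set $t_k=0$
for $k>N$.
\begin{enumerate}
\item[(i)] $\tau$ is an entire function on ${\bf C}^N$ with values in $\cB$. With
an absolute constant $C$,
\begin{equation}\label{growth}
\|\tau\|_\cB\le Ce^{2\Xi^2},\qquad \Xi=\sum_{k}|t_k|(3R)^k .
\end{equation}
On all of ${\bf C}^N$ it satisfies the bilinear equation
\begin{equation}\label{bil}
\tau\,\partial_1T\tau-T\tau\,\partial_1\tau+\av{\eta^\circ}\,\tau\,T\tau
=\eta^\circ\,S\tau\,U\tau .
\end{equation}
\item[(ii)] Let $\Omega$ be the open set of those $\bt$ for which
$\tau(\cdot,\bt)$ has no zero in $D$. Then
\begin{equation}\label{sol}
\eta=\eta^\circ\,\frac{S\tau\,U\tau}{\tau\,T\tau}
\end{equation}
solves $\partial_1\eta=\eta\,\sT\eta$ on $\Omega$ and equals $\eta^\circ$ at
$\bt=0$. On the component of $\Omega$ containing $0$, it solves (\ref{hier}) for
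all $m\le N$.
\item[(iii)] Let $N=1$ and $t=t_1$. Then
\begin{gather}
\tau(x,t)=\sum_{k\ge0}\frac1{k!}\int_{[0,t]^k}
\det\bigl({\cal K}_x(s_i,s_j)\bigr)_{i,j=1}^k\,ds_1\cdots ds_k,\label{fred}\\
{\cal K}_x(s,s')=\sum_{m,n\ge0}M_{mn}(x)\frac{(-s)^m(s')^n}{m!\,n!}.\nonumber
\end{gather}
For each real $x$, the function $\eta(x,\cdot)$ is meromorphic on ${\bf C}$, of
order at most two. Along any ray from $t=0$, the solution of (\ref{ILW}) exists in
$\cA$ up to the first point outside $\Omega$. If there is such a point,
$\|\eta\|_\cA$ is unbounded as $t$ approaches it.
\end{enumerate}
\end{thm}

\proof We may assume $\eta^\circ\ne0$.

(i) Cauchy's estimate for (\ref{Gamma}) on $|\lambda|=3R$, $|\mu|=2R$ gives
$|\Gamma_{nm}|\le e^{2\Xi}R^{-1}(2R)^{-m-n}$. Also
\[
\sum_{m_1>\dots>m_k\ge0}2^{-m_1-\dots-m_k}
=\frac{2^{-k(k-1)/2}}{\prod_{j=1}^k(1-2^{-j})}\le4\cdot2^{-k(k-1)/2}.
\]
By (\ref{Mbound}), the terms of (\ref{tau}) with a given $k$ have total norm at
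most
\[
16\,(k!)^2\,2^{-k(k-1)}e^{2k\Xi}\le C\,2^{-k}e^{-k^2/2+2k\Xi}\le C\,2^{-k}e^{2\Xi^2},
\]
where we used $\log2>1/2$. So the series converges locally uniformly and
(\ref{growth}) holds. By (\ref{rec}), the potential of $M$ is $\eta^\circ$ and
$\kappa_1=\av{\eta^\circ}$. By (\ref{two}), the two sides of (\ref{bil}) are
entire functions with the same Taylor series.

(ii) On $\Omega$ we have $w=-\partial_1\tau/\tau\in\cB$. Equation (\ref{bil})
gives $\eta=\kappa_1+(1-T)w$, and (\ref{sol}) gives
$\partial_1\eta=\eta\,(1-S)(1-U)w$. Now use (\ref{Tff}). The higher equations
follow from Proposition \ref{formal} by analytic continuation.

(iii) Here $\Gamma_{nm}=\int_0^ts^n(-s)^m\,ds/(n!\,m!)$, and (\ref{fred}) follows
from (\ref{tau}) by the Cauchy-Binet formula. Meromorphy and the bound on the
order follow from (\ref{growth}) and $\tau(x,0)=1$.

Let $t_*$ be the first point of the ray outside $\Omega$. On $[0,t_*)$ the
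function (\ref{sol}) is the unique solution. Let
$Q(\eta)=[u^2]\,\psi(u)\psi^*(u)$, which is a continuous quadratic map
$\cA\to\cB$. The factors $c(u),1/c(u)$ of Lemma \ref{converse} cancel in this
product. So (\ref{logtau}) and analytic continuation give
\begin{equation}\label{Q}
\partial_t^2\log\tau=Q(\eta(t))\qquad\mbox{on }[0,t_*).
\end{equation}
If $\|\eta\|_\cA$ stayed bounded, $\log\tau$ would have a limit in $\cB$ at $t_*$.
Then $\tau(\cdot,t_*)$ would be invertible, which is a contradiction. \qed

\begin{rem}
The order two cannot be lowered. The theta function solution of
\cite[Section 2.2]{ST}, with wave number one and with the origin of time chosen
so that its tau function has no zero in $D$, is a nonconstant elliptic function
of $t$.
\end{rem}

\subsection{B\"acklund transformation}

\begin{prop}
Let $\eta(t)$ solve $\partial_t\eta=\eta\,\sT\eta$, and let $\psi(u)$ be its wave
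function at time $t$. As long as $|u|\,\|\eta(t)\|$ is small,
\[
\widetilde\eta=\eta\,\frac{S\psi(u)\,U\psi(u)}{\psi(u)\,T\psi(u)}
\]
solves the same equation.
\end{prop}

\proof Any time can be taken as the origin, and everything is holomorphic in
$(t,u)$. So it is enough to argue with formal series. The definition of $M^\bt$
gives $(M^\bt)^{\bf s}=M^{\bt+{\bf s}}$. Take
${\bf s}=(-u,-u^2/2,-u^3/3,\dots)$. For these times $e^{\xi(\lambda)}=1-u\lambda$,
so $\Gamma_{0m}=-u^{m+1}$ and $\Gamma_{nm}=0$ for $n>0$. Hence
\[
\det\bigl(1+\Gamma({\bf s})M^\bt\bigr)=1-uM^\bt(u,0),
\]
which is $\psi(u)$ up to a factor independent of $x$. Applying (\ref{two}) to
$M^\bt$, we get $\widetilde\eta=\eta^{\bt+{\bf s}}$, and this solves the first
equation of the hierarchy. \qed

\section{Real solutions}

In this section $\gamma$ and $\delta$ are purely imaginary, so that $0<p<q<1$.
The multiplier $\sT_n$ is then real and odd, and $i\sT$ preserves real functions.
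With $t=is$ we obtain the real equation
\begin{equation}\label{realeq}
\partial_s\eta=\eta\cdot i\sT\eta .
\end{equation}

\begin{thm}\label{real}
Let $\eta^\circ\in\cA$ be real and not identically zero. If $\eta^\circ$ has no
real zero, the solution of (\ref{realeq}) exists for all $s\in{\bf R}$. If
$\eta^\circ$ has a real zero, the solution blows up in $\cA$ at a finite positive
time and at a finite negative time.
\end{thm}

No change of sign is needed for blow-up. Since $-\eta(x,-s)$ is also a solution,
it suffices to consider $s\ge0$. We write $c_n=\eta[n]=\overline{c_{-n}}$, and
$\tau$ stands for $\tau(\cdot,is)$. Positive constants $C,\varepsilon$ may depend
on $p,q,\eta^\circ$ and may change from line to line.

\subsection{global existence}

By (\ref{rec}) we have $\kappa_2=(b-q)P$, where
\begin{equation}\label{P}
P=\sum_{n>0}d_n\,\eta[n]\eta[-n],\qquad
d_n=\frac{b^{n-1}+b^{n-2}q+\dots+q^{n-1}}{1-p^n}.
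\end{equation}
So the derivative of $P$ along the vector field $\eta\,\sT\eta$ vanishes for
$b\ne q$. By continuity in the parameters it vanishes for $b=q$ too. Thus $P$ is
conserved.

The normalization $\av{\psi\,S\psi^*}=1$ gives $\av{w_2+w_2^*}=\av{w_1Sw_1}$, and
hence
\[
\av{Q(\eta)}=\av{w_1Sw_1-w_1^2}=-\sum_{n>0}\frac{b^n(1-q^n)^2}{(1-p^n)^2}|c_n|^2 .
\]
This is at most $P$ in absolute value. Since $\av{w_1}=0$ at $s=0$, it follows
from (\ref{Q}) that
\begin{equation}\label{mean}
|\av{\log\tau}|\le Ps^2/2
\end{equation}
as long as the solution exists.

Suppose now that the lifespan $s_*$ is finite. By (\ref{mean}), $\tau$ is not
identically zero at $s_*$. By Hurwitz's theorem it has no zero in the interior of
$D$. By Theorem \ref{main}(iii) it therefore has a zero on the boundary. For real
$x$ and $s<s_*$, the quantity $\partial_s\log(T\tau/\tau)=i(\eta-\kappa_1)$ is
purely imaginary, so $|T\tau|=|\tau|$. Hence at $s_*$ there is a real $x_0$ with
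$\tau(x_0)=\tau(x_0+\delta)=0$. At this point (\ref{bil}) reduces to
\[
\eta^\circ(x_0)\,\tau(x_0+\gamma)\,\tau(x_0+\delta-\gamma)=0 .
\]
The last two factors are values at interior points of $D$. So
$\eta^\circ(x_0)=0$, which proves the first half of Theorem \ref{real}.

\subsection{blow-up}

Translate $x$ so that $\eta^\circ(0)=0$. By (\ref{realeq}) we then have
$\sum_nc_n=\eta(0,s)=0$ at all times. Put $\nu=\max(q,b)$ and
\[
f(s)=i\sum_{k\ne0}\frac{1+p^k}{1-p^k}\,c_k\in{\bf R},\qquad
{\cal N}(s)=\sum_{n\in{\bf Z}}\nu^{|n|}|c_n|^2 .
\]

\begin{lem}\label{riccati}
We have $f'\ge\varepsilon(f^2+{\cal N})$.
\end{lem}

\proof Write $q=p^\theta$ with $0<\theta<1$, and set
\[
d\rho(r)=\frac{\sin\pi\theta}{2\pi}\,\frac{r^\theta+r^{1-\theta}}{r(1+r)}\,dr,\qquad
m_n(r)=\frac{r-p^n}{r+p^n}\qquad(r>0).
\]
Euler's integral
$\int_0^\infty r^{\theta-1}(r+y)^{-1}dr=\pi y^{\theta-1}/\sin\pi\theta$ shows that
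$\rho$ is a probability measure. With partial fractions it also gives
\[
\int\frac{2r}{r+y}\,d\rho=\frac{2-y^\theta-y^{1-\theta}}{1-y}\qquad(y>0),
\]
where the value at $y=1$ is the limit. Subtracting $1$ and setting $y=p^n$, we
find $\sT_n=\int m_n\,d\rho$ for all $n$. Moreover
\[
\frac{1+p^{n-l}}{1-p^{n-l}}\,(m_n-m_l)=1-m_nm_l\qquad(n\ne l).
\]
Equation (\ref{realeq}) reads
$c_k'=\frac i2\sum_{n-l=k}(\sT_n-\sT_l)c_n\overline{c_l}$. All sums below converge
absolutely, and using $\sum_nc_n=0$ we get
\begin{align*}
2f'&=-\int\sum_{n\ne l}(1-m_nm_l)c_n\overline{c_l}\,d\rho\\
&=\int\Bigl|\sum_nm_nc_n\Bigr|^2d\rho+\sum_n|c_n|^2\int(1-m_n^2)\,d\rho .
\end{align*}
By Jensen's inequality the first term is at least $|\sum_n\sT_nc_n|^2$. For
$n\ge0$ we have $1-m_n^2\ge8/9$ on $[p^n,2p^n]$, and this interval has
$\rho$-measure at least $\varepsilon\nu^n$. Since $|m_n|\le1$ and
$|c_{-n}|=|c_n|$, the second term is at least $\varepsilon{\cal N}$. Finally
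\[
\Bigl|\frac{1+p^k}{1-p^k}-\sT_k\Bigr|=\frac{q^{|k|}+b^{|k|}}{1-p^{|k|}}\le C\nu^{|k|}.
\]
By the Cauchy-Schwarz inequality, $f^2\le2|\sum_n\sT_nc_n|^2+C{\cal N}$, and the
lemma follows. \qed

\begin{lem}\label{lower}
If the solution exists for all $s\ge0$, then
${\cal N}(s)\ge\varepsilon/\log(2+s)$.
\end{lem}

\proof The datum is not constant, so $P>0$. If $b\ne q$, then $d_n\le C\nu^n$ and
${\cal N}\ge\varepsilon P$.

Let $b=q$. Then $d_n=nq^{n-1}/(1-p^n)$, and we must show that $P$ cannot move to
high frequencies too quickly. Note that ${\cal N}\le\kappa_1^2+2P$. Put
$y=(1+S)^{-1}\eta\in\cA_q$. Since $\sT=(1-S)/(1+S)$, we have
$\eta\,\sT\eta=(1-S)(y^2)$. Also $q^{k/2}|y[k]|\le q^{|k|/2}|c_k|$ for all $k$.
The Cauchy-Schwarz inequality gives
\begin{equation}\label{e1}
|c_n'|\le q^{-n/2}{\cal N}\le Cq^{-n/2}\qquad(n>0).
\end{equation}

On the real line $\log|\tau|\le C(1+s^2)$ by (\ref{growth}), while its mean is at
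least $-Ps^2/2$ by (\ref{mean}). Its $L^1$ norm is therefore at most $C(1+s^2)$.
From $\partial_s(\log\tau)[n]=-ic_n/(1-p^n)$ for $n\ne0$, we obtain
\[
(\log|\tau|)[n]=-\frac i2\,\frac{1+p^n}{1-p^n}\int_0^sc_n\,ds' .
\]
Hence $|\int_0^sc_n\,ds'|\le C(1+s^2)$, uniformly in $n>0$. Compare $c_n(s)$ with
its average over $[s,s+q^{n/4}]$ and use (\ref{e1}). This yields
\[
|c_n(s)|\le C(1+s^2)\,q^{-n/4}.
\]
So the terms of (\ref{P}) with $n>n_0$ contribute at most
$C(1+s^2)^2\sum_{n>n_0}nq^{n/2}$. This is less than $P/2$ if $n_0$ is a large
enough multiple of $\log(2+s)$. The remaining terms then give
$P/2\le Cn_0{\cal N}$. \qed

Suppose that the solution exists for all $s\ge0$. The inequality
$f'\ge\varepsilon f^2$ forces $f\le0$ at all times. Lemma \ref{riccati} then gives
$\varepsilon\int_0^\infty{\cal N}\,ds\le-f(0)$, which contradicts Lemma
\ref{lower}. This completes the proof of Theorem \ref{real}.

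\section{Poisson structure}

We return to complex $\gamma,\delta$ and complex $\eta$. The Poisson bracket of
\cite[Section 4]{ST} is given by $\{I,\eta\}=\eta\,\sT(\eta\,\nabla I)$, where the
gradient of a functional $I$ is defined by $dI=\av{\nabla I\,d\eta}$. Set
\[
h(u)=\log z(u)=\sum_{m\ge1}h_mu^m .
\]
Thus $h_m$ is $\kappa_m$ plus a polynomial of weight $m$ in
$\kappa_1,\dots,\kappa_{m-1}$, where $\kappa_k$ has weight $k$.

\subsection{Lax flows}\label{laxflows}

The Lax flows of \cite{ST} involve arbitrary powers of $S$. When we speak of them
we assume that $\eta$ is entire, so that all the $w_k$, $w_k^*$ and $M_{mn}$ are
entire. Let $W=\sum_kw_kS^{-k}$, and let
$\phi(\lambda)=\lambda+\phi_1+\phi_2\lambda^{-1}+\cdots$ have constant
coefficients. By \cite[Section 3.4]{ST}, the $m$-th Lax flow is
\[
\partial_m\eta=\eta\,(1-U)(1-S)E_m^\phi,\qquad
{\rm res}\,(W\phi(S)^mW^{-1})={\rm const}+(1-S)E_m^\phi ,
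\]
where res is the coefficient of $S^0$. The second relation determines $E_m^\phi$
up to an additive constant.

\begin{prop}\label{flows}
We have $G_m=\eta\,\nabla h_m$ and
\begin{equation}\label{Ephi}
E_m^\phi=\sum_{k=1}^m\bigl([\lambda^k]\phi(\lambda)^m\bigr)E_k+{\rm const}.
\end{equation}
Hence (\ref{hier}) is both the Hamiltonian flow of $h_m$ and the $m$-th Lax flow
for $\phi(\lambda)=\lambda$. Moreover $\{h_m,h_n\}=0$.
\end{prop}

\proof Vary $\eta$ in the first equation of (\ref{W}), multiply by $S\psi^*(u)$
and take the mean. The terms containing $d\psi$ add up to
$\av{U(d\psi)\,(\psi^*+u\eta\,S\psi^*-z\,T\psi^*)}=0$. What remains is
$dz=u\av{d\eta\,U\psi\,S\psi^*}$, which by (\ref{G}) is the first claim.

Let $W'=\sum_jS^{-j}\circ(Sw_j^*)$. By (\ref{D0}) and
$SM_{ij}=S\circ M_{ij}\circ S^{-1}$,
\[
W'W=1+\sum_{i,j\ge0}\bigl(S^{-j-1}\circ(SM_{ij})\circ S^{-i}
-S^{-j}\circ M_{ij}\circ S^{-i-1}\bigr)=1 .
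\]
So ${\rm res}\,(WS^kW^{-1})=\sum_{i+j=k}w_i\,Sw_j^*$, which for $k\ge1$ is
$(1-S)E_k$ by (\ref{D1}). This proves (\ref{Ephi}). The remaining claims follow
from (\ref{Tff}), (\ref{D2}) and the conservation of $z$ in Proposition
\ref{formal}. \qed

\subsection{conservation laws}

Let $\vartheta(x)=\vartheta_1(x;\delta)$ be the odd theta function, whose zeros
are ${\bf Z}+\delta{\bf Z}$. With $x_{ij}=x_i-x_j$, put $J_0=1$ and
\[
J_n=\frac1{n!}\Bigl(\frac{\vartheta'(0)}{2\pi i\,\vartheta(\gamma)}\Bigr)^n
\int_{[0,1]^n}\prod_{i<j}
\frac{\vartheta(x_{ij})^2}{\vartheta(x_{ij}+\gamma)\vartheta(x_{ij}-\gamma)}
\prod_{i=1}^n\eta(x_i)\,dx_i .
\]
The integrals and the densities defined in \cite{ST} are
\[
I_n=(-1)^{n-1}\frac{2\pi i\,\vartheta(n\gamma)}{\vartheta'(0)}J_n,\qquad
H_n=\eta\,\nabla I_n .
\]

\begin{thm}\label{curve}
For every $\eta\in\cA$ we have, as a power series in $u$,
\begin{equation}\label{spec}
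\sum_{n\ge0}(-u)^nJ_n\,\vartheta\Bigl(\frac{h(u)}{2\pi i}+n\gamma\Bigr)=0 .
\end{equation}
\end{thm}

\proof Each coefficient of (\ref{spec}) is a polynomial in $\eta$, so we may
assume $\kappa_1\ne0$. For small $u\ne0$, the number $\sigma=h(u)/2\pi i$ is then
small and nonzero. By (\ref{W}), the nonzero continuous function $\chi=U\psi$
satisfies $\chi=u\,U(z-T)^{-1}(\eta\chi)$. By (\ref{kron}), the operator
$U(z-T)^{-1}$ is convolution with
\[
g(x)=\sum_n\frac{b^ne_n}{z-p^n}=\sum_n\frac{e^{2\pi in(\gamma-x)}}{zp^n-1}
=\frac{\vartheta'(0)}{2\pi i}\,
\frac{\vartheta(\sigma+\gamma-x)}{\vartheta(\sigma)\vartheta(\gamma-x)} .
\]
So the Fredholm determinant of the continuous kernel $-u\,g(x-y)\eta(y)$ vanishes.
By (\ref{frob}) with $a_i=x_i+\gamma$ and $y_j=x_j$, the $n$-th term of its
Fredholm series is $(-u)^nJ_n\vartheta(\sigma+n\gamma)/\vartheta(\sigma)$.

Multiply by $\vartheta(\sigma)$, and regard $\sigma$ for a moment as an
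independent variable. By Hadamard's inequality the series converges uniformly for
bounded $u$ and for $\sigma$ on a small circle around $0$. By the maximum
principle it converges uniformly inside the circle too. So we may substitute
$\sigma=h(u)/2\pi i$ and expand in $u$ term by term. \qed

\begin{cor}\label{poly}
If $\vartheta(k\gamma)\ne0$ for $1\le k<n$, then $I_n-h_n$ is a polynomial of
weight $n$ in $h_1,\dots,h_{n-1}$. In particular $I_n$ is a polynomial of weight
$n$ in the $\kappa_k$. For every $\gamma$, all the $J_n$ and $I_n$ are conserved
by all the flows (\ref{hier}).
\end{cor}

\proof The coefficient of $u^n$ in (\ref{spec}) expresses $I_n-h_n$ as a
polynomial of weight $n$ in the $h_k$ and $J_k$ with $k<n$. Under the hypothesis
these $J_k$ are multiples of the $I_k$, and induction applies. Hence the
derivative of $J_n$ along each flow vanishes for a dense set of $\gamma$. For a
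trigonometric polynomial $\eta$ this derivative is continuous in $\gamma$, so it
vanishes for all $\gamma$. Such $\eta$ are dense in $\cA$. \qed

\noindent
{\bf Examples:} Let $\vartheta(2\gamma)\ne0$ and
$\zeta_k=\vartheta'(k\gamma)/(2\pi i\,\vartheta(k\gamma))$. Then (\ref{spec})
gives
\begin{equation}\label{ex}
I_1=h_1,\quad I_2=h_2-\zeta_1h_1^2,\quad
I_3=h_3-(\zeta_1+\zeta_2)h_1h_2+{\rm const}\cdot h_1^3 .
\end{equation}

\begin{rem}
Corollary \ref{poly} is the third conjecture of \cite[Section 3.3]{ST} with an
added hypothesis, which cannot be dropped. Let $\delta=2\gamma$. Then
$\kappa_2=0$, and (\ref{spec}) gives $I_3=\kappa_3+c\kappa_1J_2+c'\kappa_1^3$ with
$c\ne0$. Suppose that $I_3=A\kappa_3+B\kappa_1^3$. For $\eta=e_1+e_{-2}$ the
recursion (\ref{rec}) gives $\kappa_1=0$ and
$\kappa_3=-q^2/((1+q)^2(1+q^2))\ne0$, so $A=1$. Then $J_2$ is a multiple of
$\av\eta^2$. This is false, because the kernel of $J_2$ is symmetric and not
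constant.
\end{rem}

\subsection{conserved densities}

The conjecture of \cite[Section 3.4]{ST} is that, for a suitable choice of the
constants $\phi_k$,
\begin{equation}\label{conj}
H_m=(1-T)E_m^\phi+{\rm const}.
\end{equation}
As in the case $m=2$ treated there, the $\phi_k$ may depend on the conserved
quantities $\kappa_j$.

\begin{prop}
(i) If $\vartheta(k\gamma)\ne0$ for $1\le k<m$, there are polynomials
$\phi_1,\dots,\phi_{m-1}$ in the $\kappa_j$, depending on $m$, for which
(\ref{conj}) holds.

\noindent
(ii) Suppose that $\vartheta(2\gamma)\ne0$ and $\zeta_2\ne2\zeta_1$, which
excludes only a discrete set of $\gamma$. For $\eta=1+e_1$, no series $\phi$
satisfies (\ref{conj}) for both $m=2$ and $m=3$.
\end{prop}

\proof By Corollary \ref{poly} and Proposition \ref{flows},
$H_m=\sum_{k\le m}(\partial I_m/\partial h_k)\,G_k$. By (\ref{D2}) and
(\ref{Ephi}), the equality (\ref{conj}) therefore says that
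\begin{equation}\label{match}
\sum_{k=1}^{m-1}\Bigl(\frac{\partial I_m}{\partial h_k}
-[\lambda^k]\phi(\lambda)^m\Bigr)G_k
\end{equation}
is constant in $x$. The term $k=m$ is absent because both of its coefficients are
$1$. Now $[\lambda^{m-j}]\phi^m$ is $m\phi_j$ plus a polynomial in
$\phi_1,\dots,\phi_{j-1}$. So we can choose $\phi_1,\dots,\phi_{m-1}$ successively
to make all the coefficients in (\ref{match}) vanish. This proves (i).

For $\eta=1+e_1$ we have $h_1=1$ and $G_1=1+e_1$. From
$h_2=\kappa_2-\kappa_1^2/2$ and the formula $\kappa_2=(b-q)P$, which holds for
complex parameters as well, we get
\[
G_2=(1+e_1)\Bigl(\frac{b-q}{1-p}\,e_1-1\Bigr).
\]
Since $\vartheta(2\gamma)\ne0$ implies $b\ne q$, the functions $1,G_1,G_2$ are
linearly independent. So for $m=2,3$ all the coefficients in (\ref{match}) must
vanish. By (\ref{ex}), $m=2$ requires $2\phi_1=-2\zeta_1$, and $m=3$ requires
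$3\phi_1=-\zeta_1-\zeta_2$. Together these force $\zeta_2=2\zeta_1$. Finally,
$\zeta_2-2\zeta_1$ is meromorphic in $\gamma$ with a pole at $\gamma=0$, so its
zeros are discrete. \qed

\appendix
\section{Theta function identities}

For $0<{\rm Im}\,y<{\rm Im}\,\delta$ and $\sigma\notin{\bf Z}+\delta{\bf Z}$,
Kronecker's formula \cite{We} is
\begin{equation}\label{kron}
\sum_{n\in{\bf Z}}\frac{e^{2\pi iny}}{e^{2\pi i\sigma}p^n-1}
=\frac{\vartheta'(0)}{2\pi i}\,
\frac{\vartheta(\sigma+y)}{\vartheta(\sigma)\vartheta(y)} .
\end{equation}
The determinant formula of Frobenius \cite{F} is
\begin{multline}\label{frob}
\det\Bigl(\frac{\vartheta(\sigma+a_i-y_j)}
{\vartheta(\sigma)\vartheta(a_i-y_j)}\Bigr)_{i,j=1}^n\\
=\frac{\vartheta\bigl(\sigma+\sum_i(a_i-y_i)\bigr)}{\vartheta(\sigma)}\,
\frac{\prod_{i<j}\vartheta(a_i-a_j)\vartheta(y_j-y_i)}
{\prod_{i,j}\vartheta(a_i-y_j)} .
\end{multline}

\end{document}
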